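\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\operatorname{Z}}
\newcommand{\J}{\operatorname{J}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\cL}{\mathcal{L}}

\title{On local symmetric algebras with small center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $A$ be a local symmetric algebra over an algebraically closed field. By results of Külshammer and Chlebowitz--Külshammer, $A$ has dimension at most $8$ if its center has dimension at most $5$. We show that no bound on $\dim A$ exists for centers of any given dimension $k\ge7$. Moreover, $\dim A$ cannot be bounded in terms of the center even if all $A$-modules have complexity at most $4$. Thus, the ring-theoretic version of Brauer's Problem~21 for blocks with one simple module has a negative answer in every characteristic.
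\end{abstract}

\noindent\textbf{Keywords:} local symmetric algebra, center, commutator space, Brauer's Problem 21\\
\textbf{AMS classification:} 16P10, 16S38, 20C20

\section{Introduction}

Let $F$ be an algebraically closed field of arbitrary characteristic. We investigate to what extent the center $\Z(A)$ of a finite-dimensional local symmetric $F$-algebra $A$ controls the size of $A$. The motivation comes from block theory. Suppose that $B$ is a block of a finite group over $F$ with defect group $D$ and only one simple module. Then the basic algebra $A$ of $B$ is local and symmetric, $\dim A=|D|$, and $\dim\Z(A)$ is the number $k(B)$ of irreducible ordinary characters of $B$ (see \cite[Section~1]{Kuls}). Brauer's Problem~21 \cite{Brauer} asks whether $|D|$ is bounded in terms of $k(B)$. For blocks with one simple module this suggests a purely ring-theoretic problem.

\begin{Question}
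Is there a function $f$ such that $\dim A\le f(\dim\Z(A))$ for every local symmetric $F$-algebra $A$?
\end{Question}

The first results in this direction were positive. In 1984, Külshammer~\cite{Kuls} showed that $A$ is commutative if $\dim\Z(A)\le4$. Eight years later, Chlebowitz--Külshammer~\cite{CK} proved that $\dim\Z(A)=5$ implies $\dim A\in\{5,8\}$. The second socle of $A$ is always central (see \cite[Section~2]{BKL}), so the number of generators of $A$ is bounded and the Question is really about the Loewy length. Külshammer's method was developed further by Kessar~\cite{Kessar} and Landrock--Sambale~\cite{LS}, who studied algebras of dimension $9$ and $16$ with a prescribed center. For blocks, Külshammer--Robinson~\cite{KR} deduced a solution of Problem~21 from the Alperin--McKay Conjecture, and a general solution has recently been announced by Fan~\cite{Fan}. These results concern finite groups and do not apply to arbitrary algebras. To our knowledge, the Question itself has remained open. Our main theorem gives a negative answer.

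\begin{Theorem}\label{main}
For all integers $\ell\ge k\ge7$ there exists a local symmetric $F$-algebra $A$ of Loewy length $\ell$ such that
\[\Z(A)\cong F[Z_1,\ldots,Z_{k-1}]/\langle Z_iZ_j\mid 1\le i,j\le k-1\rangle.\]
In particular, $\dim\Z(A)=k$ and $\dim A\ge\ell$.
\end{Theorem}

Recall that a module has \emph{complexity} at most $c$ if the $i$-th term of its minimal projective resolution has dimension $O(i^{c-1})$. Modules over blocks have finite complexity, and several candidates for a basic algebra are excluded in \cite{LS} for this reason. One might hope that this additional hypothesis restores a bound. It does not.

\begin{Theorem}\label{main2}
For every integer $N\ge3$ there exists a local symmetric $F$-algebra $A$ with the following properties:
\begin{enumerate}[(i)]
\item $\dim A=4N^2$.
\item $\dim\Z(A)=12$ if $\chr F$ divides $N$, and $\dim\Z(A)=10$ otherwise.
\item Every finite-dimensional $A$-module has complexity at most $4$.
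\end{enumerate}
\end{Theorem}

One step of the proofs resembles an argument in \cite[Section~4]{LS}. There, a quadratic relation between the generators is used to write monomials in the higher Loewy layers as commutators. In most cases the socle is reached in this way, which is impossible in a symmetric algebra. We use a similar mechanism to construct algebras. We exhibit quadratic relations which turn the whole $n$-th layer into commutators, unless $n$ is very small or divisible by a prescribed integer $N$. Then we place the socle in degree $N$ or $2N$.

These relations hold in the twisted homogeneous coordinate rings of elliptic curves, which are due to Artin--Tate--Van den Bergh~\cite{ATV} (see also \cite{AV}). The Hochschild homology of related infinite-dimensional algebras with generic parameters was computed by Van den Bergh~\cite{VdB} and Etingof--Ginzburg~\cite{EG}. We also mention that Bell--Madill~\cite{BM} and Badkobeh--Ochem~\cite{BO} constructed infinite words whose monomial algebras have a commutator space of finite codimension, equal to $6$ in the latter case. Truncating these algebras gives arbitrarily large local algebras $A$ with $\dim A/[A,A]$ bounded. However, the truncations are not symmetric, and their centers are unbounded.

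In the second section we collect some facts on traces and on elliptic curves. The commutator space of the coordinate ring is computed in the third section. The two subsequent sections contain the proofs of Theorems~\ref{main} and~\ref{main2}, and the last section discusses what remains undecided. All dimensions are taken over $F$. For elliptic curves we refer to \cite{Silverman}.

\section{Tools from ring theory and geometry}

Let $R=\bigoplus_{n\ge0}R_n$ be a graded $F$-algebra with $R_0=F$ which is generated by the finite-dimensional space $R_1$. The span $[R,R]$ of all commutators $[x,y]=xy-yx$ is a graded subspace of $\bigoplus_{n\ge2}R_n$. By a \emph{trace of degree} $m$ we mean a non-zero linear form $\tau\colon R\to F$ which vanishes on $[R,R]$ and on all $R_n$ with $n\ne m$. We put
\[I_\tau:=\{x\in R\mid\tau(xR)=0\}.\]

\begin{Lemma}\label{trace}
Let $\tau$ be a trace of degree $m$. Then $I_\tau$ is a graded ideal, and the following hold for $A:=R/I_\tau$:
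\begin{enumerate}[(i)]
\item $A$ is a local symmetric algebra of Loewy length $m+1$.
\item The form $(x,y)\mapsto\tau(xy)$ induces perfect pairings $A_n\times A_{m-n}\to F$ for $0\le n\le m$.
\item $\Z(A)=[A,A]^\perp$ with respect to this form. In particular, $\dim\Z(A)=\dim A/[A,A]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Clearly, $I_\tau$ is a right ideal, and $\tau(yxr)=\tau(xry)$ shows that it is a left ideal. It is graded, because $\tau$ is concentrated in one degree. By definition, the induced form on $A$ is symmetric and non-degenerate. This gives (ii), and we see that $A_m\ne0=A_n$ for $n>m$. Since $A_1$ generates $A$, we have $\J(A)^n=\bigoplus_{i\ge n}A_i$, and (i) follows. Finally, (iii) is a consequence of $\tau([x,y]z)=\tau(x[y,z])$.
\end{proof}

Now let $E$ be an elliptic curve over $F$ with function field $K$. The prime divisor of a point $P$ is denoted by $(P)$. We identify a finite subset $\Omega\subseteq E$ with the divisor $\sum_{P\in\Omega}(P)$. Two divisors of the same degree are linearly equivalent if and only if they have the same sum in the group $E$. For a divisor $X$ let
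\[\cL(X):=\{f\in K^\times\mid\dv(f)+X\ge0\}\cup\{0\}.\]
Then $f\cL(X)=\cL(X-\dv(f))$ for $f\in K^\times$. By the Riemann--Roch Theorem, $\dim\cL(X)=\deg X$ if $\deg X>0$, and $\cL(X)=0$ if $\deg X<0$. If $\deg X=0$, then $\dim\cL(X)$ is $1$ or $0$ according as $X$ is principal or not. If $\deg X\ge2$, then the elements of $\cL(X)$, regarded as sections of the line bundle of $X$, have no common zero.

In the next lemma, $\cL(X)\cL(Y)$ denotes the span of all products. Its last part is a special case of \cite[Theorem~6]{Mumford}.

\begin{Lemma}\label{RR}
Let $X$ and $Y$ be divisors on $E$.
\begin{enumerate}[(i)]
\item If $\Omega\subseteq E$ is disjoint from the support of $X$ and $|\Omega|<\deg X$, then the evaluation map $\cL(X)\to F^\Omega$ is surjective.
\item If $W$ and $W'$ are effective divisors with disjoint supports and $\deg W+\deg W'<\deg X$, then $\cL(X)=\cL(X-W)+\cL(X-W')$.
\item If $\deg X\ge2$ and $\deg Y\ge3$, then $\cL(X)\cL(Y)=\cL(X+Y)$.
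\end{enumerate}
\end{Lemma}
\begin{proof}
The kernel in (i) is $\cL(X-\Omega)$, and the two subspaces in (ii) intersect in $\cL(X-W-W')$. Both claims follow by comparing dimensions.

In (iii) we may assume that $\deg X\le\deg Y$. Suppose first that $\deg X=2$, and let $a,a'$ be a basis of $\cL(X)$. The effective divisors $W:=\dv(a)+X$ and $W':=\dv(a')+X$ have degree $2$ and disjoint supports. Hence, (ii) yields
\[a\cL(Y)+a'\cL(Y)=\cL(X+Y-W)+\cL(X+Y-W')=\cL(X+Y).\]
In general, choose effective divisors $W$ and $W'$ of degree $\deg X-2$ with disjoint supports. By the first case, $\cL(X)\cL(Y)$ contains $\cL(X+Y-W)$ and $\cL(X+Y-W')$. Now apply (ii) again.
\end{proof}

\section{The commutator space}

For the rest of the paper we fix integers $N\ge3$ and $d\ge4$. We choose $E$ together with a point $s\in E$ of order $N$. In characteristic $0$ every elliptic curve has such a point, and in positive characteristic every ordinary curve does. Let $\sigma\colon E\to E$ be the translation $P\mapsto P+s$. We write $f^\sigma:=f\circ\sigma$ for $f\in K$, and $X^\sigma$ for the pullback of a divisor $X$. Thus, $(P)^\sigma=(P-s)$ and $\cL(X)^\sigma=\cL(X^\sigma)$. Let
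\[H:=d\cdot(0),\qquad H_n:=H+H^\sigma+\ldots+H^{\sigma^{n-1}}\quad(n\ge1),\qquad H_0:=0.\]
These divisors are supported on $\langle s\rangle$, and $H_{m+n}=H_m+H_n^{\sigma^m}$. Moreover, $H_N$ is $\sigma$-invariant.

Let $K[t;\sigma]$ be the skew polynomial ring with $tf=f^\sigma t$ for $f\in K$. From now on, $R$ denotes its graded subalgebra
\[R:=\bigoplus_{n\ge0}\cL(H_n)t^n.\]
This is a domain with $R_0=F$ and $\dim R_n=dn$ for $n\ge1$. By Lemma~\ref{RR}(iii), it is generated by $R_1$. The following proposition is the main step.

\begin{Proposition}\label{rotate}
Let $n\ge2$ be an integer which is not divisible by $N$. If $(d,n)\ne(4,2)$, then $R_n\subseteq[R,R]$.
\end{Proposition}
\begin{proof}
Let $X$ be a divisor of degree $2$ with sum $x\in E$, and let $a,a'$ be a basis of $\cL(X)$. For $b\in\cL(H-X^\sigma)$ and $c\in\cL(H-X)$ we consider the elements
\[u:=a^\sigma b\,t,\qquad u':=(a')^\sigma b\,t,\qquad v:=a'c\,t,\qquad v':=ac\,t\]
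of $R_1$. They satisfy the quadratic relation
\[uv=b\,(aa'c)^\sigma t^2=u'v'.\]
For every $y=ht^{n-2}\in R_{n-2}$ we conclude that
\begin{equation}\label{comm}
[vy,u]-[v'y,u']=vyu-v'yu'=w\cdot c\,h^\sigma b^{\sigma^{n-1}}t^n,
\end{equation}
where
\[w:=a'a^{\sigma^n}-a(a')^{\sigma^n}\in\cL(X+X^{\sigma^n}).\]
As $c$, $h$ and $b$ vary, the products $c\,h^\sigma b^{\sigma^{n-1}}$ span
\begin{equation}\label{span}
\cL(H-X)\,\cL(H_{n-2}^\sigma)\,\cL(H^{\sigma^{n-1}}-X^{\sigma^n})=\cL(H_n-X-X^{\sigma^n}).
\end{equation}
This equality follows from Lemma~\ref{RR}(iii). Indeed, if $n\ge3$, the outer divisors have degree $d-2\ge2$ and the middle one has degree at least $4$. If $n=2$, the middle factor is $F$ and the outer divisors have degree $d-2\ge3$.

Next we locate the zeros of $w$. The morphism $\varphi=(a:a')\colon E\to\mathbb{P}^1$ has degree $2$, and its fibers are the effective divisors which are linearly equivalent to $X$. Regarded as a section of the line bundle of $X+X^{\sigma^n}$, the determinant $w$ vanishes at $P$ if and only if $\varphi(P)=\varphi(P+ns)$. Since $ns\ne0$, this means that $(P)+(P+ns)$ is a fiber of $\varphi$, that is, $2P=x-ns$. There are only finitely many such points. Hence, $w\ne0$, and
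\[W:=\dv(w)+X+X^{\sigma^n}\]
is an effective divisor of degree $4$ supported on $\{P\in E\mid 2P=x-ns\}$. By \eqref{comm} and \eqref{span},
\[\cL(H_n-W)t^n=w\,\cL(H_n-X-X^{\sigma^n})t^n\subseteq[R,R].\]

We repeat the argument with a divisor of degree $2$ whose sum differs from $x$. This gives an effective divisor $W'$ of degree $4$ with $\cL(H_n-W')t^n\subseteq[R,R]$, and the supports of $W$ and $W'$ are disjoint. Since $\deg H_n=dn>8$, the claim follows from Lemma~\ref{RR}(ii).
\end{proof}

The next two lemmas deal with the degrees which were excluded above.

\begin{Lemma}\label{multiple}
Let $n$ be a positive multiple of $N$. Then $\sigma$ acts on $\cL(H_n)$, and
\[[R,R]\cap R_n=\{(h-h^\sigma)t^n\mid h\in\cL(H_n)\}.\]
\end{Lemma}
\begin{proof}
The divisor $H_n$ is a multiple of $H_N$ and therefore $\sigma$-invariant. Let $ft^i\in R_i$ and $gt^{n-i}\in R_{n-i}$, and set $h:=fg^{\sigma^i}$. Since $\sigma^n=1$, we have
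\[[ft^i,gt^{n-i}]=(h-h^{\sigma^{n-i}})t^n.\]
By a telescoping sum, this element lies in the stated space. For the other inclusion take $i=n-1$ and use $R_{n-1}R_1=R_n$.
\end{proof}

\begin{Lemma}\label{two}
If $d=4$, then $[R,R]\cap R_2$ has codimension $2$ in $R_2$.
\end{Lemma}
\begin{proof}
Let $f_1,\ldots,f_4$ be a basis of $\cL(H)$. Since $\dim R_2=8$, we need to show that the six commutators $[f_it,f_jt]$ with $i<j$ are linearly independent. Suppose that $\sum_{i<j}\alpha_{ij}[f_it,f_jt]=0$ where not all $\alpha_{ij}\in F$ vanish. Then
\[\Phi(P,Q):=\sum_{i<j}\alpha_{ij}\bigl(f_i(P)f_j(Q)-f_j(P)f_i(Q)\bigr)\]
is a non-zero section of the line bundle of $H\times E+E\times H$ on $E\times E$. By hypothesis it vanishes on the curve $Q=P+s$. Being alternating, it also vanishes on $Q=P$ and on $Q=P-s$. These three curves are distinct, because $N\ge3$.

Choose $C\in E$ such that the pullback of $\Phi$ under the map $P\mapsto(P,C-P)$ is non-zero. This pullback is a section of a line bundle of degree $8$ on $E$. On the other hand, each of the three curves pulls back to a fiber of $P\mapsto C-2P$, which is a divisor of degree $4$. We obtain the contradiction $8\ge12$.
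\end{proof}

\section{Determining the center}

We are now in a position to answer the Question.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d:=k-2\ge5$ and $N:=\ell-1>d$. Choose $P\in E\setminus\langle s\rangle$ and set $\Omega:=P+\langle s\rangle$. We define a linear form $\tau$ on $R$ by
\[\tau(ft^N):=\sum_{Q\in\Omega}f(Q)\qquad(f\in\cL(H_N))\]
and $\tau(R_n):=0$ for $n\ne N$. It is non-zero by Lemma~\ref{RR}(i). Since $\Omega$ is $\sigma$-invariant, $\tau$ vanishes on $[R,R]$ by Lemma~\ref{multiple}. Hence, $A:=R/I_\tau$ is a local symmetric algebra of Loewy length $N+1=\ell$ by Lemma~\ref{trace}.

Let $0\le n\le N/2$. An element $ft^n\in R_n$ lies in $I_\tau$ if and only if $\sum_{Q\in\Omega}f(Q)g(Q)=0$ for all $g\in\cL(H_{N-n}^{\sigma^n})$. As $d(N-n)>N$, the values of $g$ on $\Omega$ are arbitrary by Lemma~\ref{RR}(i). Therefore,
\begin{equation}\label{layers}
A_n\cong\cL(H_n)/\cL(H_n-\Omega)\qquad(0\le n\le N/2).
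\end{equation}
Since $\deg(H-\Omega)=d-N<0$, it follows that $\dim A_1=d$. Lemma~\ref{trace}(ii) gives $\dim A_{N-1}=d$ and $\dim A_N=1$. In particular, $\tau$ is injective on $A_N$, and so $[A,A]\cap A_N=0$. Together with Proposition~\ref{rotate} we obtain
\[[A,A]=A_2\oplus A_3\oplus\ldots\oplus A_{N-1}.\]
By Lemma~\ref{trace}(ii,iii),
\[\Z(A)=[A,A]^\perp=A_0\oplus A_{N-1}\oplus A_N.\]
This space has dimension $d+2=k$. Its radical $A_{N-1}\oplus A_N$ has square zero, because $2(N-1)>N$.
\end{proof}

\section{Algebras of finite complexity}

Throughout this section let $d=4$. In this case, at least in characteristic different from $2$ and for suitable $s$, the algebra $R$ is known to be a quotient of a four-dimensional Sklyanin algebra (see \cite{SS}). This suggests polynomial growth of resolutions. We will give a direct proof which works in all cases.

Let $E\to E':=E/\langle s\rangle$ be the separable isogeny with kernel $\langle s\rangle$. The pullback of the divisor $4\cdot(0)$ on $E'$ is $H_N$. Choose two disjoint sets of four non-zero points of $E'$, each with sum $0$. Both are linearly equivalent to $4\cdot(0)$. Pulling back, we obtain $\sigma$-invariant functions $z_1,z_2\in\cL(H_N)$ such that
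\[\dv(z_i)=\Omega_i-H_N\qquad(i=1,2),\]
where $\Omega_1$ and $\Omega_2$ are disjoint $\sigma$-invariant subsets of $E\setminus\langle s\rangle$ of size $4N$. The elements $\zeta_i:=z_it^N$ are central in $R$. We will show that
\[A:=R/(\zeta_1R+\zeta_2R)\]
has the properties stated in Theorem~\ref{main2}.

\begin{Lemma}\label{regular}
The element $\zeta_2$ is not a zero divisor in $R/\zeta_1R$, and
\[\sum_{n\ge0}(\dim A_n)T^n=(1+T)^2(1+T+\ldots+T^{N-1})^2.\]
In particular, $\dim A=4N^2$ and $\dim A_n=\dim A_{2N-n}$ for $0\le n\le2N$.
\end{Lemma}
\begin{proof}
For $n\ge N$ we have $H_n=H_N+H_{n-N}$ and hence $\zeta_iR_{n-N}=\cL(H_n-\Omega_i)t^n$. These two spaces intersect in $\cL(H_n-\Omega_1-\Omega_2)t^n$. The intersection is zero if $n<2N$, and it equals $\zeta_1\zeta_2R_{n-2N}$ otherwise. Thus, $\zeta_1R\cap\zeta_2R=\zeta_1\zeta_2R$. Since $R$ is a domain, the first claim follows. Consequently, the Hilbert series of $A$ is $(1-T^N)^2$ times the Hilbert series of $R$. The latter is
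\[1+\sum_{n\ge1}4nT^n=\frac{(1+T)^2}{(1-T)^2}.\qedhere\]
\end{proof}

\begin{Proposition}\label{symmetric}
The algebra $A$ is local and symmetric.
\end{Proposition}
\begin{proof}
Let $\omega\ne0$ be a translation invariant differential on $E$. It has neither zeros nor poles. For $P\in\Omega_1$, the differential $\omega/(z_1z_2)$ has a simple pole at $P$, with residue $\gamma_P\ne0$, say. Since $z_1$, $z_2$ and $\omega$ are $\sigma$-invariant, $\gamma_{P+s}=\gamma_P$. By Lemmas~\ref{RR}(i) and~\ref{multiple}, the formula
\[\tau(ft^{2N}):=\sum_{P\in\Omega_1}\gamma_Pf(P)\qquad(f\in\cL(H_{2N}))\]
defines a trace of degree $2N$ on $R$.

Obviously, $\tau(\zeta_1R)=0$. For $g\in\cL(H_N)$ all poles of $g\omega/z_1$ lie in $\Omega_1$. Hence, the Residue Theorem gives
\[\tau(\zeta_2\,gt^N)=\sum_{P\in\Omega_1}\res_P(g\omega/z_1)=0.\]
This shows that $\zeta_1R+\zeta_2R\subseteq I_\tau$. By Lemma~\ref{trace}, it suffices to prove equality. The Hilbert series of $A$ and of $R/I_\tau$ are both palindromic polynomials of degree $2N$. Thus, we only need to compare the two ideals in degrees $n\le N$.

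We equip $F^{\Omega_1}$ with the non-degenerate bilinear form $(f,g)\mapsto\sum_P\gamma_Pf(P)g(P)$. Let $ft^n\in I_\tau$. Then the restriction of $f$ to $\Omega_1$ is orthogonal to the image of $\cL(H_{2N-n}^{\sigma^n})$ in $F^{\Omega_1}$. If $n<N$, this image is the whole space by Lemma~\ref{RR}(i). It follows that $f\in\cL(H_n-\Omega_1)=0$.

Now let $n=N$. The evaluation map $\cL(H_N)\to F^{\Omega_1}$ has kernel $\cL(H_N-\Omega_1)=Fz_1$, so its image is a hyperplane. The orthogonal space of this hyperplane has dimension $1$ and contains the non-zero restriction of $z_2$. Therefore, $f\in Fz_1+Fz_2$ as desired.
\end{proof}

\begin{Proposition}\label{center}
We have $\dim\Z(A)=12$ if $\chr F$ divides $N$, and $\dim\Z(A)=10$ otherwise.
\end{Proposition}
\begin{proof}
Let $c_n$ be the codimension of $[A,A]\cap A_n$ in $A_n$. Then $\dim\Z(A)=\sum_{n=0}^{2N}c_n$ by Lemma~\ref{trace}(iii). Since $A_n=R_n$ for $n\le2$, we have $c_0=1$, $c_1=4$, and $c_2=2$ by Lemma~\ref{two}. The trace constructed above shows that $c_{2N}=1$. By Proposition~\ref{rotate}, $c_n=0$ whenever $3\le n<2N$ and $n\ne N$.

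It remains to compute $c_N$. Let $V:=\cL(H_N)$ and $V':=\{h-h^\sigma\mid h\in V\}$. By Lemma~\ref{multiple},
\[c_N=\dim V/(V'+Fz_1+Fz_2).\]
Choose points $P_1,\ldots,P_4$ in distinct non-trivial cosets of $\langle s\rangle$ such that $N(P_1+\ldots+P_4)\ne0$, and let $\Omega$ be the union of these cosets. Then $H_N-\Omega$ has degree $0$ and is not principal. Hence, evaluation gives an isomorphism $V\cong F^\Omega$ of $F\langle\sigma\rangle$-modules, and $V$ is free of rank $4$. In particular, $\dim V/V'=4$.

If $N\ne0$ in $F$, then the fixed space of $\sigma$ on $V$ is a complement of $V'$. As $z_1$ and $z_2$ are linearly independent fixed vectors, we get $c_N=2$. If $N=0$ in $F$, then $1+\sigma+\ldots+\sigma^{N-1}$ lies in the augmentation ideal of $F\langle\sigma\rangle$. In this case all fixed vectors lie in $V'$, and $c_N=4$.
\end{proof}

In order to bound the complexity, we first resolve $F$ over $R$. For a right $R$-module $M$ we write $\beta_i(M):=\dim\Tor_i^R(M,F)$. Shifts of the grading will be ignored.

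\begin{Lemma}\label{betti}
We have $\beta_i(F)\le4i$ for all $i\ge1$.
\end{Lemma}
\begin{proof}
For a divisor $X$ with $0\le\deg X\le2$ consider the right $R$-module
\[M(X):=\bigoplus_{n\ge1}\cL(H_n-X)t^n\subseteq K[t;\sigma].\]
By Lemma~\ref{RR}(iii), it is generated by its component of degree $1$.

Suppose first that $\deg X=2$, and let $a,a'$ be a basis of $\cL(H-X)$. Then
\[R\oplus R\to M(X),\qquad(y,y')\mapsto at\cdot y+a't\cdot y'\]
is an epimorphism. A pair $(ft^n,f't^n)$ lies in its kernel if and only if $f^\sigma=a'h$ and $(f')^\sigma=-ah$ for some $h\in K$. As sections, $a$ and $a'$ have no common zero. Hence, the condition $ah,a'h\in\cL(H_n^\sigma)$ is equivalent to $h\in\cL(H_n^\sigma-H+X)$. For $n=0$ this forces $h=0$. With $X':=(H-X)^{\sigma^{-1}}$ it follows that
\[y\mapsto\bigl((a')^{\sigma^{-1}}y,\,-a^{\sigma^{-1}}y\bigr)\]
is an isomorphism from $M(X')$ onto the kernel. Since $\deg X'=2$, we can iterate and obtain
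\begin{equation}\label{const}
\beta_i(M(X))\le2\qquad(i\ge0,\ \deg X=2).
\end{equation}

For $P\in E$ let $U_P:=R/M((P))$. Suppose now that $X=0$ or $X=(P)$. Then $M(X)/M(X+(P))$ is generated by the coset of $ft$, where $f\in\cL(H-X)\setminus\cL(H-X-(P))$. For $gt^n\in R_n$, the product $ft\cdot gt^n=fg^\sigma t^{n+1}$ lies in $M(X+(P))$ if and only if $g^\sigma\in\cL(H_n^\sigma-(P))$. This is equivalent to $g\in\cL(H_n-(P+s))$. Therefore, $M(X)/M(X+(P))\cong U_{P+s}$. The two choices of $X$ yield exact sequences
\[0\to U_{P+s}\to U_P\to F\to0,\qquad 0\to M(2(P))\to M((P))\to U_{P+s}\to0.\]
From the second sequence and \eqref{const} we get
\[\beta_{i+1}(U_P)\le\beta_i(M((P)))\le2+\beta_i(U_{P+s}).\]
Since $\beta_0(U_P)=1$, induction gives $\beta_i(U_P)\le2i+1$ for all $P\in E$. Now the first sequence shows that $\beta_i(F)\le(2i+1)+(2i-1)=4i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
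By Lemma~\ref{regular} and Propositions~\ref{symmetric} and~\ref{center}, only (iii) is left. Let $(S,\zeta)$ be one of the pairs $(R,\zeta_1)$ or $(R/\zeta_1R,\zeta_2)$, and put $\overline{S}:=S/\zeta S$. Since $\zeta$ is central of positive degree and not a zero divisor, $\Tor_j^S(F,\overline{S})$ is isomorphic to $F$ for $j=0,1$ and vanishes otherwise. Hence, the change of rings spectral sequence
\[\Tor_i^{\overline{S}}(\Tor_j^S(F,\overline{S}),F)\Longrightarrow\Tor_{i+j}^S(F,F)\]
(see \cite[Theorem~5.6.6]{Weibel}) has only two non-zero rows. It yields exact sequences
\[\Tor_i^S(F,F)\longrightarrow\Tor_i^{\overline{S}}(F,F)\longrightarrow\Tor_{i-2}^{\overline{S}}(F,F).\]
Consequently,
\[\dim\Tor_i^{\overline{S}}(F,F)\le\sum_{j=0}^i\dim\Tor_j^S(F,F).\]
Applying this twice and using Lemma~\ref{betti}, we obtain $\dim\Tor_i^A(F,F)=O(i^3)$.

Finally, let $M$ be a finite-dimensional left $A$-module. Since $A$ is local, the $i$-th term of a minimal projective resolution of $M$ is free of rank $\dim\Tor_i^A(F,M)$. By induction on the length of $M$, this rank is at most $\dim M\cdot\dim\Tor_i^A(F,F)$. Hence, $M$ has complexity at most $4$. The same argument applies to right modules.
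\end{proof}

\section{Concluding remarks}

By \cite{Kuls,CK} and Theorem~\ref{main}, the local symmetric algebras with a $k$-dimensional center have bounded dimension for $k\le5$ and unbounded dimension for $k\ge7$. Our method does not decide the case $k=6$. It only shows that a bound would have to be at least $20$ when $\chr F\ne5$. To see this, carry out the construction of Section~4 with $d=N=5$ and a point $P\notin\langle s\rangle$ such that $5P=0$. Then $H-\Omega$ is principal, and by \eqref{layers} the Loewy layers have dimensions $1,4,5,5,4,1$. The center $A_0\oplus A_4\oplus A_5$ has dimension $6$.

The examples share further properties with blocks. Suppose that $F$ has characteristic $p>0$. If $p$ does not divide $N$, then the algebra in Section~4 satisfies $x^p\in[A,A]$ for all $x\in\J(A)$, as does the basic algebra considered in \cite{LS}. Indeed, the $p$-th power map is additive modulo $[A,A]$, and the $p$-th power of a homogeneous element of $\J(A)$ lies in a component $A_n$ with $2\le n\ne N$. For $p=2$ and $N=2^m\ge4$, Theorem~\ref{main2} provides algebras of dimension $2^{2m+2}$ with a $12$-dimensional center and finite complexity.

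If $\chr F$ does not divide $2N$, the isomorphism type of the center in Theorem~\ref{main2} can be read off from the proof of Proposition~\ref{center}. Its components of degrees $0$, $N$, $2N-2$, $2N-1$, $2N$ have dimensions $1,2,2,4,1$. The component of degree $N$ is the image of the fixed space of $\sigma$ on $V$. It is both a complement and the orthogonal space of $[A,A]\cap A_N$, so the symmetrizing form is non-degenerate on it. All other products in $\J(\Z(A))$ vanish for degree reasons. Hence, independently of $N$,
\[\Z(A)\cong F[X,Y,Z_1,\ldots,Z_6]/\langle X^2,\,Y^2,\,XZ_i,\,YZ_i,\,Z_iZ_j\rangle.\]

Finally, the basic algebra of a block lifts, together with its center, to a symmetric order in a split semisimple algebra of characteristic $0$. We have not imposed this condition, and we do not know whether the Question has a positive answer for algebras which satisfy it.

\end{document}
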